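\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\tb}{\tan\beta}
\newcommand{\amu}[1]{a_\mu^{\mathrm{#1}}}

\title{\bf Trilinear Couplings and the Largest\\ Supersymmetric Contribution to the Muon $\boldsymbol{g-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Vacuum stability is thought to limit the smuon mass to $1.3$--$1.4\TeV$ if the minimal supersymmetric standard model (MSSM) contributes $19.2\times10^{-10}$ to the muon $g-2$. We show that this limit is specific to the pure-bino scenario. A smuon trilinear coupling can generate a negative muon mass, which raises the muon Yukawa coupling, and hence the chargino contribution, by a factor of $1.9$. The same contribution is then obtained with a lighter smuon of $1.42$, $1.59$ and $1.87\TeV$ for $\tb=50$, $60$ and $80$. The tree-level bounce action is proved to exceed $434$ at these points. We also derive a closed-form bound on the sum of the chargino and bino contributions. It holds for arbitrary gaugino masses, higgsino mass and trilinear coupling, if lepton flavor is conserved. For the same three values of $\tb$ and real parameters it gives $1.8$, $2.0$ and $2.3\TeV$. In the heavy-smuon limit the new scenario comes within $12\%$ of this bound in mass. We work at one loop with a resummed Yukawa coupling, and do not impose collider or dark matter limits on the light charginos.
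\end{abstract}

\section{Introduction}

The anomalous magnetic moment of the muon, $a_\mu=(g_\mu-2)/2$, responds to new particles too heavy to be produced at the LHC. In 2021 its measured value exceeded the Standard Model (SM) prediction by $(25.1\pm5.9)\times10^{-10}$. The final Fermilab result~\cite{FNAL} and the lattice-based prediction~\cite{WP25} now give
\begin{equation}
\Delta a_\mu=(3.8\pm6.3)\times10^{-10}.\label{eq:now}
\end{equation}
The question for supersymmetry (SUSY) is therefore how large a contribution, of either sign, is possible for a given smuon mass. To compare with earlier work, we quote masses for $19.2\times10^{-10}$, the lower $1\sigma$ edge of the 2021 discrepancy. Our bounds apply to any value.

The enhanced one-loop contributions are labeled WHL, BHL, BHR and BLR, after the wino, bino, higgsino, and left- and right-handed smuons in the loop~\cite{Moroi}. Let $m_L^2$ and $m_R^2$ be the diagonal entries of the smuon mass matrix, and $-Tv$ its off-diagonal entry. Here
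\begin{equation}
T=y\mu\sin\beta-\mathsf A_\mu\cos\beta
\end{equation}
is the cubic coupling of the smuons to the SM-like Higgs doublet $H$. The superpotential Yukawa coupling of the muon is $y$, and $\mathsf A_\mu$ is the soft trilinear coefficient. We define $v_d=v\cos\beta$ and
\[
w_2=\frac{g^2}{16\pi^2},\quad w_1=\frac{g_Y^2}{16\pi^2},\quad
u_X=\frac{m_X^2}{s+m_X^2},\quad P_i=\frac{M_i\mu}{(s+M_i^2)(s+\mu^2)}.
\]
All $s$ integrals run from $0$ to $\infty$. The standard mass-insertion results (see Eqs.~(14) and (16) of Ref.~\cite{Bach}) can be written as $\amu{WHL}+\amu{BHL}+\amu{BHR}=m_\mu yv_d\,\mathcal A$, with
\begin{align}
\mathcal A&=\tb\int ds\left[w_2P_2\frac{u_L^2(3u_L-1)}{m_L^2}
+w_1P_1\left(\frac{u_L^2(1-u_L)}{m_L^2}-\frac{2u_R^2(1-u_R)}{m_R^2}\right)\right],\label{eq:A}\\
\amu{BLR}&=w_1m_\mu Tv\int ds\,\frac{2M_1^3\,s}{(s+M_1^2)^3(s+m_L^2)(s+m_R^2)}.\label{eq:BLR}
\end{align}
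The same loops correct the muon mass~\cite{Marchetti,Crivellin}:
\begin{align}
m_\mu&=yv_d(1+\Delta)+\delta\, m_\mu,\label{eq:mass}\\
\Delta&=\tb\int ds\left[-\tfrac32w_2P_2(1-u_L)+w_1P_1\left(\tfrac12(1-u_L)-(1-u_R)\right)\right],\label{eq:Delta}\\
\delta&=\frac{w_1Tv}{m_\mu}\int ds\,\frac{M_1\,s}{(s+M_1^2)(s+m_L^2)(s+m_R^2)}.\label{eq:delta}
\end{align}
Eliminating $y$ gives
\begin{equation}
\amu{SUSY}=\eta\left[m_\mu^2\,\mathcal A\,\frac{1-\delta}{1+\Delta}+\amu{BLR}\right]
\equiv\eta\,C\,\frac{m_\mu^2}{m^2},\qquad m=\min(m_L,m_R).\label{eq:total}
\end{equation}
The factor $\eta=1-(4\alpha/\pi)\ln(m/m_\mu)\simeq0.91$ is the leading QED correction~\cite{QED}. We fix $g^2=0.42$, $g_Y^2=0.128$, $v=174.1\GeV$, $m_\mu=0.10566\GeV$ and the Higgs quartic coupling $\lambda=0.13$. Then $w_2=2.660\times10^{-3}$, $w_1=8.106\times10^{-4}$ and $w_1v/m_\mu=1.3356$.

Endo, Hamaguchi, Iwamoto and Kitahara~\cite{EHIK} studied the WHL and BLR scenarios separately, with vanishing soft trilinear terms. Their heaviest smuon, $1.3\TeV$, occurs in the BLR scenario with heavy staus, where vacuum metastability limits $T$ (see also Refs.~\cite{EHKY,Badziak}). Chigusa, Moroi and Shoji~\cite{CMS1,CMS2} computed the decay rate at one loop. They found $1.38\TeV$ for $\tb=10$ and $1.37\TeV$ for $\tb=50$. As far as we know, this is the most precise limit available. It assumes heavy higgsinos, and in that case a soft trilinear term indeed changes almost nothing.

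With light higgsinos the trilinear term matters, through the factor $1-\delta$ in Eq.~\eqref{eq:total}. It has long been known that $\delta\simeq1$ is possible, so that the muon mass is purely radiative and the chargino loop is absent~\cite{Borzumati,Crivellin}. We use the opposite sign. Enlarging a Yukawa coupling by threshold corrections is itself not a new idea: it was applied to the electron in Ref.~\cite{EndoYin}. Heavy smuons have also been obtained with $\tb\to\infty$~\cite{Bach} and with additional Higgs doublets~\cite{FSSM}. Here we stay in the MSSM with $\tb\le80$.

In Sec.~\ref{sec:chargino} we construct spectra beyond the limit of Refs.~\cite{EHIK,CMS1} and prove that their vacuum is long-lived. In Sec.~\ref{sec:general} we derive the bound that replaces this limit when all four contributions are present. Section~\ref{sec:conclusion} summarizes the results and their accuracy. All numbers are evaluations of the closed formulas shown.

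\section{Chargino contributions with a trilinear coupling}\label{sec:chargino}

\subsection{Setup and Result}\label{sec:setup}

We choose the following spectrum.
\begin{itemize}
\item The wino and higgsinos are much lighter than the smuons, and $M_2\mu>0$.
\item The bino and the right-handed smuon are heavy, and the cubic coupling is negative:
\begin{equation}
M_1=m_R=10\,m_L,\qquad T=-0.7\,m_R,\qquad m_L\ge1.4\TeV.\label{eq:point}
\end{equation}
\item The other sfermions have positive squared masses, and their soft terms are chosen so that their cubic couplings to $H$ vanish. The only exception is the sbottom at $\tb=80$ (Sec.~\ref{sec:other}). The slepton soft masses may be flavor universal, so the staus need not be heavier than the smuons. The squarks are near $10\TeV$.
\item The second Higgs doublet has mass $m_A\ge20\,\mathsf A_*$. Here $\mathsf A_*^2=\sum_f|\mathsf A_f|^2$ is the sum of the squares of its cubic couplings to sfermions.
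\end{itemize}

The mass correction does not decouple as $M_1$ and $m_R$ grow together with $T$, but the BLR term does. The integrals in Eqs.~\eqref{eq:delta} and \eqref{eq:BLR} equal $0.9631/m_R$ and $0.6083/m_R^3$, so
\begin{equation}
\delta=-0.900,\qquad \amu{BLR}=-0.0057\,\frac{m_\mu^2}{m_L^2}.
\end{equation}
The Yukawa coupling is thus $1.90$ times its usual value, at almost no cost from the bino loop.

Since the charginos are light, we treat their mixing exactly. Let
\[
X=\begin{pmatrix}M_2&gv_d\tb\\ gv_d&\mu\end{pmatrix}
\]
be their mass matrix. Its singular values are $m_1<m_2$, and $\det X=m_1m_2>0$. The part of the chargino amplitude~\cite{Moroi,MartinWells} proportional to $gy$ is
\[
-\frac{2gy\,m_\mu}{16\pi^2}\int ds\,\frac{u_L^3}{m_L^2}\left[X(s+X^\dagger X)^{-1}\right]_{21}.
\]
For $2\times2$ matrices, $X\,\mathrm{adj}(s+X^\dagger X)=sX+\det X\;\mathrm{adj}\,X^\dagger$. Therefore
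\[
\left[X(s+X^\dagger X)^{-1}\right]_{21}=gv_d\,\frac{s-m_1m_2\tb}{(s+m_1^2)(s+m_2^2)}.
\]
The term without $\tb$ lowers the result, and we keep it. The neutral wino loop replaces $2u_L^3$ by $u_L^2(3u_L-1)$. This is a change of about $4\%$ or less, and we evaluate it with the chargino masses. With $x_i=m_i^2/m_L^2$ we obtain
\begin{align}
C&=\frac{1.900\,w_2F}{1+\Delta}-0.0057,\label{eq:Cpoint}\\
F&=\frac{(\sqrt{x_1x_2}\tb+x_1)\,G(x_1)-(\sqrt{x_1x_2}\tb+x_2)\,G(x_2)}{x_2-x_1},\\
G(x)&=\frac{-(4+2x)\ln x-7+8x-x^2}{2(1-x)^3},\\
\Delta&=-\frac32w_2\tb\,\frac{\sqrt{x_1x_2}}{x_2-x_1}\left[\frac{x_2\ln x_2}{x_2-1}-\frac{x_1\ln x_1}{x_1-1}\right].
\end{align}
We have dropped the bino--higgsino loops, the chirality-conserving terms, and the smuon--sneutrino splitting. Each affects $C$ by less than $0.5\%$.

\begin{table}[t]
\centering
\caption{Benchmark points for the spectrum \eqref{eq:point}, from Eq.~\eqref{eq:Cpoint}. Masses are in GeV. A chargino splitting of $120\GeV$ is allowed, since the minimum is $m_W\sqrt{2+2\sin2\beta}\simeq115\GeV$.}\label{tab:BP}
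\medskip
\begin{tabular}{cccccc}
\toprule
&P1&P2&P3&P4&P5\\\midrule
$\tb$&50&60&80&60&80\\
$m_1,\,m_2$&150, 270&150, 270&150, 270&300, 420&300, 420\\
$m_L$&1430&1590&1870&1480&1780\\\midrule
$m_{\tilde\mu_1}$&1425&1585&1866&1475&1776\\
$y$&0.058&0.070&0.093&0.071&0.095\\
$F$&76.6&94.4&130.5&81.9&117.6\\
$\Delta$&$-0.012$&$-0.012$&$-0.013$&$-0.029$&$-0.031$\\
$C$&0.386&0.477&0.662&0.421&0.608\\\midrule
$\amu{SUSY}\times10^{10}$&19.2&19.2&19.2&19.5&19.5\\
same, for $T=0$&10.3&10.2&10.2&10.4&10.3\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:BP} lists five points. At each of them the lighter smuon is above $1.38\TeV$. The last row shows that the trilinear coupling is essential, even at $\tb=80$.

\subsection{Vacuum constraint}\label{sec:safe}

The decay rate per unit volume is $\Lambda^4e^{-\mathcal B}$, where $\mathcal B$ is the bounce action~\cite{Coleman}. The vacuum outlives the present age of the Universe if $\mathcal B-4\ln(\Lambda/\mathrm{GeV})>386$~\cite{CMS1}. Hence $\mathcal B>434$ suffices for $\Lambda$ up to $160\TeV$.

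Published fits for $\mathcal B$ were not designed for the hierarchy \eqref{eq:point} or for additional light doublets, so we bound it directly. We follow Sato and Takimoto~\cite{Sato} in comparing the potential with a negative quartic. The Sobolev inequality replaces their constant $24$ by $8\pi^2/3$.

\paragraph{From the potential to the action.}
Let $\psi^2=(|H|-v)^2+\sum|\tilde f|^2$, where the sum runs over all sfermions. Let $V$ vanish at the electroweak vacuum, and suppose that $V\ge-\lambda_*\psi^4$ everywhere. Write the action as $\mathcal T+\mathcal V$, the sum of the gradient and potential terms.

A bounce is stationary under dilations, so $\mathcal B=\mathcal T/2=-\mathcal V$. We also have $\int(\partial\psi)^2\le\mathcal T$. The sharp Sobolev inequality in four dimensions~\cite{Talenti} reads $(\int(\partial\psi)^2)^2\ge(32\pi^2/3)\int\psi^4$. Together these give $\mathcal T/2\le3\lambda_*\mathcal T^2/(32\pi^2)$, that is,
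\begin{equation}
\mathcal B\ge\frac{8\pi^2}{3\lambda_*}.\label{eq:sob}
\end{equation}

\paragraph{The potential.}
We use the renormalizable potential below $m_A$, with $\cos2\beta=-1$, which is accurate to $10^{-3}$. Integrating out the heavy doublet adds $-|\sum_f\mathsf A_f\tilde f_L\tilde f_R^*|^2/m_A^2$. By the Cauchy--Schwarz inequality this is at least $-\mathsf A_*^2\psi^4/(4m_A^2)\ge-\psi^4/1600$. Call the remaining potential $V_0$.

At each point choose the gauge $H=(0,v+d)$. Let $L_f$ and $R_f$ be the moduli of the down-type sfermions that have a cubic coupling $T_f$, and put $L^2=\sum_fL_f^2$ and $R^2=\sum_fR_f^2$. Let $N$ be the total squared modulus of all other components of sfermion doublets, including the sneutrinos.

We absorb the vacuum values of the $D$ terms into the masses. We then drop the following non-negative terms:
\begin{itemize}
\item the quartic $F$ terms, and all $D$ terms except the third $SU(2)$ component;
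\item the masses of the other sfermions;
\item the excess of $\lambda$ over $(g^2+g_Y^2)/8$.
\end{itemize}
This leaves
\begin{equation}
V_0\ge\lambda_2\,(d^2+2vd+L^2-N')^2+\sum_f\left[m_{Lf}^2L_f^2+m_{Rf}^2R_f^2-2|T_f|(v+d)L_fR_f\right],\label{eq:V0}
\end{equation}
where $\lambda_2=g^2/8=0.0525$ and $|N'|\le N$.

Take $\lambda_0=0.06$, and first let $d\ge0$. With $S=d^2+L^2$, the sum of the first term of Eq.~\eqref{eq:V0} and $\lambda_0\psi^4$ is at least
\[
\lambda_2\max(S-N,0)^2+\lambda_0(S+R^2+N)^2 .
\]
This increases with $N$ because $\lambda_0>\lambda_2$. Other doublets therefore cannot weaken the bound by canceling the $D$ term. At $N=0$ we use $S^2\ge4d^2L^2$ and $(S+R^2)^2\ge4d^2(L^2+R^2)$ to find
\[
V_0+\lambda_0\psi^4\ge\sum_f\left[(m_{Lf}^2+0.45\,d^2)L_f^2+(m_{Rf}^2+0.24\,d^2)R_f^2-2|T_f|(v+d)L_fR_f\right].
\]
The right-hand side is non-negative if, for every flavor,
\begin{equation}
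(m_L^2+0.45\,d^2)(m_R^2+0.24\,d^2)\ge T^2(v+d)^2\qquad\text{for all }d\ge0.\label{eq:poly}
\end{equation}
For $-v\le d<0$, Eq.~\eqref{eq:V0} gives $V_0\ge0$ from the case $d=0$ of Eq.~\eqref{eq:poly}. Thus Eq.~\eqref{eq:poly} implies $\lambda_*\le0.06+1/1600$, and Eq.~\eqref{eq:sob} gives
\begin{equation}
\mathcal B>434 .
\end{equation}

\paragraph{Check of the spectra.}
Since $(v+d)^2\le d^2/0.98+50v^2$, condition \eqref{eq:poly} follows from a quadratic inequality in $d^2$. It holds if
\begin{equation}
\frac{T^2}{0.98}\le0.45\,m_R^2+0.24\,m_L^2+2\sqrt{0.108\,(m_L^2m_R^2-50\,T^2v^2)}.\label{eq:suff}
\end{equation}
For Eq.~\eqref{eq:point}, the left-hand side is $0.500\,m_R^2$. The right-hand side is $0.504\,m_R^2$ at $m_L=1.4\TeV$, and its ratio to $m_R^2$ grows with $m_L$. All points in Table~\ref{tab:BP} therefore satisfy $\mathcal B>434$. We shall also use the fact that Eq.~\eqref{eq:suff} holds for
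\begin{equation}
m_L=m_R\ge2.5\TeV,\qquad|T|=1.1\,m_L .\label{eq:deg}
\end{equation}

\subsection{Other constraints}\label{sec:other}

The values $\tb=50$ and $60$ lie in the range that Ref.~\cite{CMS1} regards as perturbative up to the unification scale. Larger values are possible if loops supply part of the bottom mass~\cite{AS}. A trilinear term can do this even for small $\mu$~\cite{Borzumati}.

For $\tb=80$, take both sbottoms and the gluino at $10\TeV$, with $T_b=11\TeV$. This satisfies Eq.~\eqref{eq:deg}, so the proof above covers the smuon and sbottom directions together. The gluino loop gives $(2\alpha_s/3\pi)\,0.55\,v\simeq1.5\GeV$ of the running bottom mass of $2.1\GeV$. Hence $y_b\simeq0.3$, while $y_\tau\simeq0.83$.

The one-loop MSSM equation is $16\pi^2\,d\ln y_\tau/d\ln Q=4y_\tau^2-\gamma$, with $\gamma=3g^2+3g_Y^2-3y_b^2\gtrsim1.29$. Taking $\gamma=1.29$ from $10\TeV$ to $2\times10^{16}\GeV$ gives
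\[
y_\tau^{-2}=\frac4\gamma-\left(\frac4\gamma-\frac1{0.83^2}\right)e^{28.3\gamma/8\pi^2}\simeq0.5 .
\]
At this leading-order level, $y_\tau\lesssim1.5$ at unification, and $\tb=80$ is still perturbative.

Since $|\mathsf A_\mu|\simeq|T|\tb$, the setup needs $m_A\gtrsim(1\text{--}3)\times10^4\TeV$. The heavy doublet is what removes the vacuum instability of large holomorphic trilinear terms noted in Ref.~\cite{Crivellin}. The smuon masses must then be tuned against radiative corrections, and we treat them as low-energy inputs. The heavy-stau scenario also needs a large scale, $\mu\gtrsim300\TeV$ at $\tb=10$~\cite{Badziak}. A non-holomorphic soft term would give the same $T$ without so heavy a doublet.

As in Ref.~\cite{CMS1}, we do not impose collider or dark matter limits. They depend on how the light wino--higgsino states decay, and they may exclude P1--P3 if $R$ parity is conserved. Points P4 and P5 show that doubling the lighter chargino mass costs only $5$--$7\%$ in the smuon mass.

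\section{General contributions}\label{sec:general}

We now ask how much further the smuon mass could be raised by any choice of parameters.

\subsection{Setup}
\begin{itemize}
\item Lepton flavor is conserved, and $\amu{SUSY}$ is given by Eqs.~\eqref{eq:A}--\eqref{eq:total}.
\item $M_1$, $M_2$, $\mu$ and $T$ are arbitrary real parameters. Phases are discussed at the end.
\item $10\le\tb\le80$, $|y|\le\sqrt{4\pi}$ and $m\ge400\GeV$. The ratio $m_R/m_L$ is arbitrary.
\item The least bounce action satisfies $\mathcal B\ge400$. By the criterion of Sec.~\ref{sec:safe}, this is necessary for any prefactor with $\Lambda\ge v$.
\end{itemize}
Nothing is assumed about the staus. The lighter smuon mass is at most $m$, so an upper limit on $m$ is also one on $m_{\tilde\mu_1}$.

\subsection{Constraints}\label{sec:nec}

We show that these assumptions imply
\begin{equation}
|T|<0.865\,(m_L+m_R).\label{eq:Tmax}
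\end{equation}
The least action is the infimum of $\mathcal T^2/(4|\mathcal V|)$ over configurations with $\mathcal V<0$~\cite{CGM,BL}. A single trial configuration with $\mathcal V+\mathcal T^2/1600<0$ therefore proves $\mathcal B<400$ (cf.~Ref.~\cite{Dasgupta}).

For real fields $H^0=h$, $\tilde\mu_L=L$ and $\tilde\mu_R=R$, the potential is~\cite{CMS1}
\begin{align*}
V={}&\lambda(h^2-v^2)^2+m_L^2L^2+m_R^2R^2-2|T|hLR+(h^2-v^2)(\lambda_{HL}L^2+\lambda_{HR}R^2)\\
&+\tfrac18(g^2+g_Y^2)L^4+\tfrac12g_Y^2R^4+(y^2-\tfrac12g_Y^2)L^2R^2 .
\end{align*}
Here $\lambda_{HL}=\frac14(g^2-g_Y^2)|\cos2\beta|+y^2\cos^2\beta$ and $\lambda_{HR}=\frac12g_Y^2|\cos2\beta|+y^2\cos^2\beta$. Exchange of the heavy doublet can only lower $V$. Let $\lambda_x$ bound $\lambda_{HL}$ and $\lambda_{HR}$, and let $\lambda_s(L^2+R^2)^2$ bound the second line.

With $\bar m=\sqrt{m_Lm_R}$ and $\phi=1/(1+r^2)$, we choose
\[
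h=v+A\bar m\,\phi^2,\qquad (L^2,R^2)=\frac{(m_R,\,m_L)}{m_L+m_R}\;\sigma\bar m^2\phi^6 .
\]
Then $m_L^2L^2+m_R^2R^2=\sigma\bar m^4\phi^6$. Writing $|T|=c\,(m_L+m_R)$, we also have $|T|LR=c\,\sigma\bar m^3\phi^6$. The ratio $m_R/m_L$ has dropped out. The required integrals are
\[
\int d^4x\,\phi^n=\frac{\pi^2}{(n-1)(n-2)},\qquad \int d^4x\,(\partial\phi^n)^2=\frac{4n\pi^2}{4n^2-1}.
\]
They give $\mathcal V+\mathcal T^2/1600\le\pi^2\bar m^4E$, where $\epsilon=v/\bar m<0.44$ and
\begin{align}
E={}&\frac{\sigma}{20}-2c\sigma\left(\frac A{42}+\frac\epsilon{20}\right)
+\lambda\left(\frac{A^4}{42}+\frac{\epsilon A^3}{5}+\frac{2\epsilon^2A^2}{3}\right)
+\lambda_x\sigma\left(\frac{A^2}{72}+\frac{\epsilon A}{21}\right)\nonumber\\
&+\frac{\lambda_s\sigma^2}{110}+\frac{\pi^2}{1600}\left(\frac{8A^2}{15}+\frac{12\sigma}{35}\right)^2 .
\end{align}
Since $E$ decreases with $c$, a negative value excludes that $c$ and all larger ones.

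A large $y$ would stabilize the potential, so we apply this formula twice. For $|y|\le\sqrt{4\pi}$ we may take $\lambda_x=0.2$ and $\lambda_s=3.22$. The choice $(A,\sigma,c)=(1.2,\,0.6,\,1.8)$ gives
\[
E=-0.0065-0.056\,\epsilon+0.125\,\epsilon^2<0 ,
\]
so $c<1.8$. Equation~\eqref{eq:dmax} below then gives $|\delta|<2.73$. Also $|\Delta|\le(\frac32w_2+w_1)\tb<0.385$, because $\int ds\,|P_i|\le1$. It follows from Eq.~\eqref{eq:mass} that $|y|<0.3$.

We may therefore take $\lambda_x=0.074$ and $\lambda_s=0.069$. The choice $(A,\sigma,c)=(2.5,\,12,\,0.865)$ gives
\[
E=-0.0052-0.526\,\epsilon+0.542\,\epsilon^2<0 ,
\]
which proves Eq.~\eqref{eq:Tmax}.

\subsection{Result for the bino loop}

Let an overline denote the uniform average over $m'$ between $m_L$ and $m_R$. The identity
\[
\frac{m_L+m_R}{(s+m_L^2)(s+m_R^2)}=\overline{\left[\frac{2m'}{(s+m'^2)^2}\right]}
\]
reduces Eqs.~\eqref{eq:BLR} and \eqref{eq:delta} to the case of degenerate smuons. With $z=M_1^2/m'^2$ and $b=m^2\amu{BLR}/m_\mu^2$,
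\begin{equation}
|\delta|=2c\,\frac{w_1v}{m_\mu}\;\overline{\sqrt z\,j(z)},\qquad
|b|=2c\,\frac{w_1v}{m_\mu}\;\overline{\frac{m^2}{m'^2}\sqrt z\,f(z)} .
\end{equation}
Both $\delta$ and $b$ have the sign of $TM_1$. The functions are
\begin{align*}
j(z)&=\int_0^1\frac{x\,dx}{x+(1-x)z}=\frac{1-z+z\ln z}{(1-z)^2},\\
f(z)&=\int_0^1\frac{2x^2(1-x)\,dx}{[x+(1-x)z]^2}=\frac{1+4z-5z^2+2z(2+z)\ln z}{(1-z)^4}.
\end{align*}

First, $f\le j$. The function $k(x)=x/[x+(1-x)z]$ increases from $0$ to $1$, while $2(1-x)$ decreases and has unit integral. Hence $\int2(1-x)k^2\le\int2(1-x)k\le\int k$.

Second, $\sqrt z\,j$ and $\sqrt z\,f$ are log-concave in $\ln z$. Indeed, their $s$ integrals are convolutions in $\ln s$ of the log-concave functions $s^p/(1+s)^q$. Three values around each peak therefore bound the global maximum:
\begin{align*}
\sqrt z\,j&=0.56559,\ 0.56598,\ 0.56561&&\text{at }z=4,\ 4.5,\ 5,\\
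\sqrt z\,f&=0.20214,\ 0.20220,\ 0.20193&&\text{at }z=0.25,\ 0.275,\ 0.3 .
\end{align*}
Extending the chords gives $\sqrt z\,j<0.5665$ and $\sqrt z\,f<0.203$. Thus
\begin{equation}
|\delta|<1.514\,c,\label{eq:dmax}
\end{equation}
and Eq.~\eqref{eq:Tmax} yields
\begin{equation}
|\delta|<1.31,\qquad|b|\le\min(|\delta|,\,0.47).\label{eq:bino}
\end{equation}

\subsection{Result for the higgsino loops}

Next we prove
\begin{equation}
\frac{m^2|\mathcal A|}{|1+\Delta|}\le C_H\equiv Z\,w_2\tb=5.43\times10^{-3}\tb,\qquad Z=2.04 .\label{eq:CH}
\end{equation}
The numerator and denominator have to be treated together, since $|\Delta|$ is large only where $\mathcal A$ is small.

Put $u=m^2/(s+m^2)$. For $X=L,R$ we have $u\le u_X\le1$ and $u_Xm^2/m_X^2\le u$. In each of Eqs.~\eqref{eq:A} and \eqref{eq:Delta}, the two bino terms have opposite signs. Therefore
\begin{align}
\frac{m^2|\mathcal A|}{w_2\tb}+Z|\Delta|\le{}&\int ds\,|P_2|\,[\,2u+\xi(1-u)\,]\nonumber\\
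&+\int ds\,|P_1|\left[\frac{2w_1}{w_2}\,u\min\left(\tfrac14,1-u\right)+Zw_1\tb\,(1-u)\right],\label{eq:joint}
\end{align}
where $\xi=\frac32Zw_2\tb<0.652$.

Let $\langle\cdot\rangle$ be the average with the probability measure $\mu^2ds/(s+\mu^2)^2$. The Cauchy--Schwarz inequality gives $\int ds\,|P_i|\,k\le\langle k^2\rangle^{1/2}$ for any function $k\ge0$ and any $M_i$. On $0\le u\le1$,
\[
(1-u)^2\le1-u^2,\qquad u^2\min\left(\tfrac14,1-u\right)^2\le\frac{1-u^2}{12}.
\]
The second inequality reads $u^2\le4/7$ for $u\le3/4$, and $12u^2(1-u)\le1+u$ for $u\ge3/4$. In both ranges it is tightest at $u=3/4$, where it holds.

With $p^2=\langle u^2\rangle$, the right-hand side of Eq.~\eqref{eq:joint} is then at most
\[
\xi+(2-\xi)p+\zeta\sqrt{1-p^2}\le\xi+\sqrt{(2-\xi)^2+\zeta^2}<2.036<Z ,
\]
where $\zeta=w_1/(\sqrt3\,w_2)+Zw_1\tb<0.309$. Hence $m^2|\mathcal A|\le C_H(1-|\Delta|)$, which proves Eq.~\eqref{eq:CH}.

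\subsection{Result for the total contribution}

Equation~\eqref{eq:total} now gives $|C-b|\le C_H|1-\delta|$. For the upper bound there are three cases.
\begin{itemize}
\item If $\delta\le0$, then $b\le0$ and $C\le2.31\,C_H$.
\item If $0\le\delta\le0.47$, then $C\le C_H+(1-C_H)\delta\le0.47+0.53\,C_H$.
\item If $0.47\le\delta<1.31$, then $|1-\delta|\le0.53$, and the same bound follows.
\end{itemize}
The lower bound follows from the triangle inequality. Every spectrum with a long-lived vacuum thus obeys
\begin{equation}
\boxed{\;-(0.47+2.31\,C_H)\ \le\ \frac{m^2\,\amu{SUSY}}{\eta\,m_\mu^2}\ \le\ \max\{\,2.31\,C_H,\ 0.47+0.53\,C_H\,\}\;}\label{eq:main}
\end{equation}
Equations~\eqref{eq:bino} and \eqref{eq:CH} involve only moduli. For arbitrary CP phases they still give $|C|\le0.47+2.31\,C_H$.

The separate maxima of the chargino and bino contributions do not add when both are positive, because a positive bino loop reduces $y$. For $\tb\ge49$ the upper bound is set by $\delta<0$, which is the mechanism of Sec.~\ref{sec:chargino}. When both are negative they reinforce each other.

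To see how sharp Eq.~\eqref{eq:main} is, let $m\to\infty$ in Eqs.~\eqref{eq:A}--\eqref{eq:total} at fixed $|M_2|=|\mu|$, in the two families below. Then $m^2|\mathcal A|\to2w_2\tb$ and $\Delta\to0$. The spectrum \eqref{eq:point} gives
\[
C\to3.80\,w_2\tb-0.006 .
\]
The spectrum \eqref{eq:deg}, with $M_1=m$, $T<0$ and $M_2\mu<0$, has $\delta=-0.735$ and $b=-0.245$. It gives
\[
C\to-(3.47\,w_2\tb+0.245).
\]
Both families have $\mathcal B>434$. Table~\ref{tab:range} compares them with the bound. For positive $C$ and $\tb\ge50$, the gap is a factor of about $1.25$, or $12\%$ in mass. At the masses of Table~\ref{tab:BP} the gap is larger, because the charginos are not negligibly light.

\begin{table}[t]
\centering
\caption{The bound \eqref{eq:main} and the values reached with a long-lived vacuum. The entries for $C$ refer to the heavy-smuon limit. The masses refer to $\amu{SUSY}=19.2\times10^{-10}$, and should be compared with $1.3\TeV$~\cite{EHIK} and $1.37$--$1.38\TeV$~\cite{CMS1}.}\label{tab:range}
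\medskip
\begin{tabular}{ccccccc}
\toprule
&\multicolumn{2}{c}{largest $C$}&\multicolumn{2}{c}{smallest $C$}&\multicolumn{2}{c}{largest $m_{\tilde\mu_1}$ [TeV]}\\
$\tb$&reached&bound&reached&bound&reached&bound\\\midrule
50&0.500&0.627&$-0.706$&$-1.097$&1.42&1.82\\
60&0.601&0.752&$-0.798$&$-1.222$&1.59&1.99\\
80&0.803&1.003&$-0.983$&$-1.473$&1.87&2.30\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions and Discussion}\label{sec:conclusion}

The smuon mass limit of Refs.~\cite{EHIK,CMS1} does not extend to the MSSM with general trilinear couplings. A negative radiative muon mass enhances the chargino contribution by a factor of $1.9$, while the vacuum remains long-lived. For $\amu{SUSY}=19.2\times10^{-10}$, this raises the attainable smuon mass to $1.59\TeV$ at $\tb=60$ and to $1.87\TeV$ at $\tb=80$. Points P2, P3 and P5 exceed even the analytic pure-bino bound $C\le0.47$, which holds for every $\tb$ considered.

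Equation~\eqref{eq:main} limits the sum of all four contributions in terms of the smuon mass and $\tb$ alone. It also shows when the present result \eqref{eq:now} is informative. For $\tb\le60$ and smuons above $3.8\TeV$, no spectrum in our setup falls outside the $2\sigma$ interval. Conversely, a future confirmation of the central value would require a smuon below $4.5\TeV$, for real parameters in the same range of $\tb$.

The inequalities above are exact statements about the one-loop formulas and the tree-level bounce action, with fixed couplings. Their use as predictions has the following limitations.
\begin{itemize}
\item We omit two-loop logarithms other than the QED one. In the bino scenario they amount to $5$--$10\%$ of $\amu{SUSY}$~\cite{EHKY}, and they grow with the mass hierarchy. At fixed smuon mass, P1 exceeds the limit of Ref.~\cite{CMS1} by only about $8\%$, which is within this uncertainty. Points P2 and P3 exceed it by more than $30\%$ and $80\%$.
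\item The one-loop prefactor can shift the decay exponent by about $100$~\cite{CMS1}. Requiring $\mathcal B>534$ in Sec.~\ref{sec:safe} would lower the allowed $|T|$ by about $6\%$, and the benchmark masses by less than $2\%$. As in Ref.~\cite{EHIK}, thermal transitions are not included.
\item For the pure-bino scenario alone, the numerical limit of Ref.~\cite{CMS1} remains stronger than our analytic one.
\end{itemize}

A recast of the LHC electroweakino searches would determine how light the charginos can be, and so fix the attainable mass more precisely. It would also be useful to extend Eq.~\eqref{eq:main} to flavor-violating soft terms.

\begin{thebibliography}{99}
\bibitem{FNAL} Muon $g-2$ Collaboration, arXiv:2506.03069; arXiv:2606.17323.
\bibitem{WP25} R.~Aliberti et al., arXiv:2505.21476.
\bibitem{Moroi} T.~Moroi, Phys.\ Rev.\ D 53 (1996) 6565, hep-ph/9512396.
\bibitem{Bach} M.~Bach, J.-h.~Park, D.~St\"ockinger and H.~St\"ockinger-Kim, arXiv:1504.05500.
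\bibitem{Marchetti} S.~Marchetti, S.~Mertens, U.~Nierste and D.~St\"ockinger, arXiv:0808.1530.
\bibitem{Crivellin} A.~Crivellin, J.~Girrbach and U.~Nierste, arXiv:1010.4485.
\bibitem{QED} G.~Degrassi and G.~F.~Giudice, hep-ph/9803384; P.~von Weitershausen, M.~Sch\"afer, H.~St\"ockinger-Kim and D.~St\"ockinger, arXiv:1003.5820.
\bibitem{EHIK} M.~Endo, K.~Hamaguchi, S.~Iwamoto and T.~Kitahara, ``Supersymmetric Interpretation of the Muon $g-2$ Anomaly,'' arXiv:2104.03217.
\bibitem{EHKY} M.~Endo, K.~Hamaguchi, T.~Kitahara and T.~Yoshinaga, arXiv:1309.3065.
\bibitem{Badziak} M.~Badziak, Z.~Lalak, M.~Lewicki, M.~Olechowski and S.~Pokorski, arXiv:1411.1450.
\bibitem{CMS1} S.~Chigusa, T.~Moroi and Y.~Shoji, ``Upper bound on the smuon mass from vacuum stability in the light of muon $g-2$ anomaly,'' arXiv:2203.08062.
\bibitem{CMS2} S.~Chigusa, T.~Moroi and Y.~Shoji, arXiv:2306.16596.
\bibitem{Borzumati} F.~Borzumati, G.~R.~Farrar, N.~Polonsky and S.~Thomas, hep-ph/9902443.
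\bibitem{EndoYin} M.~Endo and W.~Yin, arXiv:1906.08768.
\bibitem{FSSM} W.~Altmannshofer, S.~A.~Gadam, S.~Gori and N.~Hamer, arXiv:2104.08293.
\bibitem{MartinWells} S.~P.~Martin and J.~D.~Wells, hep-ph/0103067.
\bibitem{Coleman} S.~Coleman, Phys.\ Rev.\ D 15 (1977) 2929.
\bibitem{Sato} R.~Sato and M.~Takimoto, arXiv:1707.01099.
\bibitem{Talenti} T.~Aubin, J.\ Diff.\ Geom.\ 11 (1976) 573; G.~Talenti, Ann.\ Mat.\ Pura Appl.\ 110 (1976) 353.
\bibitem{AS} W.~Altmannshofer and D.~M.~Straub, arXiv:1004.1993.
\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, Commun.\ Math.\ Phys.\ 58 (1978) 211.
\bibitem{BL} H.~Brezis and E.~H.~Lieb, Commun.\ Math.\ Phys.\ 96 (1984) 97; K.~Blum, M.~Honda, R.~Sato, M.~Takimoto and K.~Tobioka, arXiv:1611.04570.
\bibitem{Dasgupta} I.~Dasgupta, hep-ph/9610403; U.~Sarid, hep-ph/9804308.
\end{thebibliography}

\end{document}
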